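\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsfonts}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\h}{\mathcal{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Rm}{\mathcal{R}}
\def\<{\langle}
\def\>{\rangle}
\def\n{\nabla}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\proof{\noindent{\it Proof: }}
\def\qed{\hfill$\blacksquare$\medskip}

\begin{document}
\title{On submanifolds whose mean curvature vector field has constant length}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We solve the existence problem for Euclidean submanifolds of prescribed isotopy type whose mean curvature vector field has constant length, in every dimension and every codimension at least two. A properly embedded submanifold is ambient isotopic to such a submanifold, which can be taken real analytic, if and only if it carries a nowhere vanishing normal field. This follows from an approximation theorem that holds in any Riemannian manifold: an immersion with such a field is a $C^1$-limit of immersions whose mean curvature is any prescribed larger function. For closed manifolds, we also determine the smooth immersions in the $C^1$-closure of those with a given constant mean curvature and, in Euclidean space, the weak homotopy type of the space of the latter. Results of this kind were known for curves. They contrast with the cylinder theorems that hold in the presence of relative nullity.
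\end{abstract}

\section{Introduction}

A basic invariant of an immersion $f\colon M^n\to\tilde M^{n+p}$ into a Riemannian manifold is its \textit{mean curvature vector field} $\h_f=\mathrm{trace}(\alpha^f)/n$, where $\alpha^f$ is the second fundamental form. Its length $H_f=|\h_f|$ is the \textit{mean curvature} of $f$. For hypersurfaces, having constant mean curvature is very restrictive. A closed connected one in Euclidean space is a round sphere if it is embedded, by Alexandrov's theorem, or if it is a surface of genus zero, by Hopf's theorem.

In higher codimension, one may ask that $\h_f$ be parallel in the normal connection, or only that $H_f$ be constant. The first condition is rigid; see Yau \cite{Y} for surfaces. Kanellopoulou and Vlachos \cite{KV} showed that the second is rigid too if the kernel of $\alpha^f$, whose dimension $\nu$ is the \textit{index of relative nullity}, is large. By their Theorem 3, if a submanifold of dimension $n\geq4$ of a space form has constant positive mean curvature and $\nu\geq n-2$, then the space form is Euclidean and, along an open dense subset, the submanifold is locally a cylinder over a surface or a curve. This leaves the question of what the constancy of $H_f$ implies by itself, already for the surfaces over which these cylinders are built.

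The answer is known for curves in Euclidean space. McAtee \cite{Mc} constructed $C^2$ knots of constant curvature of every type, and Ghomi \cite{Gh} proved that smooth ones satisfy a $C^1$-dense $h$-principle. Wasem \cite{W} obtained $C^2$ curves of prescribed curvature. Recently, Ghomi and Raffaelli proved a parametric theorem for constant curvature \cite{GR1} and a smooth theorem for prescribed curvature \cite{GR2}. In higher dimension, the existence results that we know of concern special solutions, such as the small spheres of Mazzeo, Pacard and Zolotareva \cite{MPZ}, or the branched spheres with prescribed mean curvature vector of Gao and Zhu \cite{GZ}.

In this paper, we answer the question in all dimensions. Manifolds have no boundary and immersions are smooth. Approximation refers to the Whitney (fine) topology. We call an immersion \textit{admissible} if its codimension is at least two and its normal bundle has a nowhere vanishing section. The latter is clearly necessary for the mean curvature to be positive.

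\begin{theorem}\label{main}
Let $f\colon M^n\to\tilde M^{n+p}$ be an admissible immersion into a Riemannian manifold, and let $h$ be a positive smooth function on $M\times\tilde M$ with $H_f(x)<h(x,f(x))$ for all $x$. Then every $C^1$-neighborhood of $f$ contains an immersion $F$ such that
$$
H_F(x)=h(x,F(x))\quad\text{for all } x\in M^n.
$$
If the manifolds, the ambient metric and $h$ are real analytic, then $F$ can be chosen real analytic.
\end{theorem}

Neither compactness nor completeness is assumed. In particular, an admissible minimal immersion is a $C^1$-limit of immersions of constant mean curvature $c$, for every $c>0$. For closed manifolds, the theorem leads to an exact characterization.

\begin{theorem}\label{closure}
Let $M^n$ be closed and connected, $p\geq2$ and $c>0$. An immersion $f\colon M^n\to\tilde M^{n+p}$ is a $C^1$-limit of immersions of constant mean curvature $c$ if and only if it is admissible and $H_f\leq c$.
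\end{theorem}

In Euclidean space, the normal field is the only obstruction to the existence of complete embedded examples.

\begin{theorem}\label{real}
Let $p\geq2$ and $c>0$. A properly embedded submanifold $M^n$ of $\R^{n+p}$ is ambient isotopic to one of constant mean curvature $c$ if and only if it has a nowhere vanishing normal field. In that case, the new submanifold can be chosen real analytic.
\end{theorem}

The following consequence shows that the theorems of Alexandrov and Hopf have no analogue in codimension two.

\begin{corollary}\label{knots}
Let $c>0$.

(i) Every properly embedded orientable submanifold of codimension two in Euclidean space, in particular every knotted $n$-sphere in $\R^{n+2}$, is ambient isotopic to a real analytic one of constant mean curvature $c$.

(ii) Every manifold $M^n$ has a proper embedding in $\R^{2n+1}$ of constant mean curvature $c$.

(iii) A closed connected surface has an embedding in $\R^4$ of constant mean curvature $c$ if and only if its Euler characteristic is even.
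\end{corollary}

\begin{corollary}\label{open}
Let $M^n$ be connected and noncompact, and let $c>0$. Every admissible immersion of $M^n$ into a Riemannian manifold is regularly homotopic to one of constant mean curvature $c$.
\end{corollary}

Our next result classifies the solutions up to deformation. Let $M^n$ be closed and fix a real number $q>2n$. Let $\mathcal F$ be the space of pairs $(f,\xi)$, where $f\colon M^n\to\R^{n+p}$ is an immersion and $\xi$ is a continuous unit normal field along $f$, with the topology of $W^{2,q}\times C^0$. The immersions with $H_f\equiv1$ form a subspace $\mathcal C\subset\mathcal F$ by means of $f\mapsto(f,\h_f)$. Thus, a path in $\mathcal C$ is a regular homotopy along which $\h_f$ varies continuously.

\begin{theorem}\label{homotopy}
If $p\geq2$, then the inclusion $\mathcal C\subset\mathcal F$ is a weak homotopy equivalence. The same holds with embeddings in place of immersions.
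\end{theorem}

By the Smale--Hirsch theorem, in the case of immersions $\mathcal C$ therefore has the weak homotopy type of the space of fiberwise injective linear maps $TM\oplus\R\to\R^{n+p}$. We do not claim Theorem \ref{homotopy} for the $C^2$ or the $C^\infty$ topology.

\begin{corollary}\label{isotopy}
Let $M^n$ be closed, connected and orientable, with $H^1(M;\Z)=0$. Two embeddings of $M^n$ in $\R^{n+2}$ with $H\equiv1$ are joined by a path of embeddings in $\mathcal C$ if and only if they are isotopic.
\end{corollary}

For curves, one prescribes the derivative of the unit tangent and integrates, and only finitely many closing conditions remain. This is not possible for $n\geq2$. We use the loops of Gromov's convex integration \cite{Gr,Sp}, but not its iteration. Instead, we solve a single determined elliptic system, which says that $\h_F$ runs rapidly along a loop in the sphere of radius $h$ in the normal space. The barycenter of the loop is made to depend on the unknown displacement in such a way that the averaged system is coercive. A fixed point theorem then gives an exact solution, which is smooth or analytic by elliptic regularity. Adjusting barycenters to correct an error is also the way in which curves are closed in \cite{Gh}.

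The paper is organized as follows: Section 2 contains the formula for the mean curvature of a normal graph, and Section 3 three auxiliary lemmas. Theorems \ref{main} and \ref{closure} are proved in Section 4, and Theorem \ref{homotopy} in Section 5. In Section 6, we prove the remaining statements and return to submanifolds with nullity.

\section{Normal graphs}

Let $f\colon M^n\to\tilde M^{n+p}$ be an immersion with normal bundle $N$, and endow $M^n$ with the induced metric. We write $\n$ for both the Levi-Civita and the normal connection, and $\Delta=\mathrm{trace}\,\n^2$. For a small section $u$ of $N$, we set
$$
f_u(x)=\exp_{f(x)}u(x).
$$

\begin{lemma}\label{graph}
If $(u,\n u)$ takes values in a suitable neighborhood of the zero section, then $f_u$ is an immersion and
\be\label{mc}
n\h_{f_u}=E\big(g^{ij}\n^2_{ij}u+b\big).
\ee
Here $(g^{ij})$ is the inverse of the metric induced by $f_u$, $b\in N_x$, and $E$ is an isomorphism from $N_x$ onto the normal space of $f_u$ at $x$. All three are smooth functions of $(x,u,\n u)$, and are real analytic if the data are. At $(x,0,0)$, we have $E=I$ and $b=n\h_f$.
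\end{lemma}

\proof
Pull the ambient metric back by the normal exponential map. In bundle coordinates, $f_u(x)=(x,u(x))$ and
$$
\tilde\n_{\partial_i}\partial_jf_u=(0,\partial_i\partial_ju)+\tilde\Gamma(\partial_if_u,\partial_jf_u).
$$
The last term and $\partial_i\partial_ju-\n^2_{ij}u$ depend only on $(x,u,\n u)$. The vertical space is complementary to the tangent space of the graph, so its orthogonal projection $E$ to the normal space is an isomorphism. Projecting and taking the trace gives \eqref{mc}. \qed

We use the theorems of Whitney and Grauert \cite{Gra}, \cite[Ch.\ 2]{Hi}: smooth maps between real analytic manifolds, and smooth sections of real analytic vector bundles, can be approximated by real analytic ones in the Whitney topology.

\section{Auxiliary results}

The first lemma is a version for sphere bundles of the fundamental lemma of convex integration \cite[\S2.4]{Gr}, \cite{Sp}. It is the only place where the assumption $p\geq2$ is needed for Theorem \ref{main}.

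\begin{lemma}\label{loops}
Let $V\to W$ be a Riemannian vector bundle of rank $p\geq2$, and let $\xi$ and $a$ be smooth sections with $|\xi|=1$ and $|a|<1$. Then there are unit vectors $\gamma^s(y,\theta)\in V_y$, depending smoothly on $(s,y,\theta)\in[0,1]\times W\times\R/\Z$, such that
$$
\gamma^0=\xi,\qquad \int_0^1\gamma^1(y,\theta)\,d\theta=a(y),\qquad |\gamma^s-\xi|^2\leq4|a-\xi|.
$$
\end{lemma}

\proof
Let $\Omega_y$ be the set of unit vectors $\zeta\in V_y$ with $\<\zeta,\xi\>>1-2|a-\xi|$. On it, $|\zeta-\xi|^2<4|a-\xi|$. Since $p\geq2$, this set is path connected, and its convex hull contains all vectors of length less than one that satisfy the same inequality. Hence $a(y)$ is an interior point of the hull. There is therefore a smooth path in $\Omega_y$, starting at $\xi(y)$, whose convex hull contains $a(y)$ in its interior. In a local isometric trivialization in which $\xi$ is constant, the same path works for all nearby points.

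We obtain a countable locally finite open cover $\{W_i\}$ and paths $c_i(y,t)\in\Omega_y$, for $y\in W_i$ and $t\in[0,1]$. Choose smooth $s_i\colon W\to[0,1]$ supported in $W_i$, such that at each point some $s_i$ equals one. Choose disjoint arcs $I_i\subset\R/\Z$, and smooth functions $t_i$ supported in $I_i$ with range $[0,1]$. Define
$$
\beta^s(y,\theta)=c_i\big(y,s\,s_i(y)\,t_i(\theta)\big)\quad\text{if } y\in W_i \text{ and } \theta\in I_i,
$$
and $\beta^s=\xi$ otherwise. This is smooth by local finiteness, and $a(y)$ is interior to the convex hull of the loop $\beta^1(y,\cdot)$.

The means $\int\beta^1(y,\theta)m(\theta)\,d\theta$, for positive smooth probability densities $m$, form a convex set that is dense in this hull. So they fill its interior. Choose $p+1$ densities whose means span a simplex with $a(y)$ in its interior. Barycentric coordinates then give, near $y$, a smooth family of positive densities with mean $a$. By a partition of unity, we get such a family $m(y,\theta)$ over $W$. Let $\vartheta(y,\cdot)$ be the inverse of the circle diffeomorphism $\theta\mapsto\int_0^\theta m(y,\cdot)$, and set $\gamma^s(y,\theta)=\beta^s(y,\vartheta(y,\theta))$. \qed

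From now on, we fix $q>2n$ and a proper Morse function $\tau\colon M^n\to[0,\infty)$.

\begin{lemma}\label{weak}
Let $K\subset M^n$ be compact. Let $Y_j(x,\theta)\in N_x$ be a sequence of continuous maps on $K\times\R/\Z$, relatively compact in the uniform topology, with $\int_0^1Y_j(x,\theta)\,d\theta=0$. Let $\varphi_j$ be smooth convex functions with $\min_{\tau(K)}\varphi_j'\to\infty$. Then $Y_j(x,\varphi_j(\tau(x)))\to0$ weakly in $L^q(K)$.
\end{lemma}

\proof
Passing to subsequences and using Fej\'er's theorem, we may replace $Y_j$ by a fixed trigonometric polynomial in $\theta$ without constant term. It then suffices to show that
$$
\int_Kv\,e^{2\pi im\varphi_j\circ\tau}\to0\quad\text{for } v\in L^1(K) \text{ and } m\in\Z\smallsetminus\{0\}.
$$
Since $d\tau\neq0$ almost everywhere, $\tau$ pushes the measure with density $v$ forward to a measure with an $L^1$ density. Approximate this density by step functions. On an interval where $\varphi_j'$ is monotone and at least $k$, integration by parts gives $\int e^{2\pi im\varphi_j}dt=O(1/k)$. \qed

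Let $\ell$ be a positive smooth function on $M^n$. Let $B_x$ and $2B_x$ be the geodesic balls about $x$ of radii $\ell(x)$ and $2\ell(x)$, and put $\sigma=1/(20n)$. A positive continuous function $\rho$ is \textit{slowly varying} if
$$
(1+\sigma)^{-1}\leq\rho(y)/\rho(x)\leq1+\sigma\quad\text{for } y\in2B_x.
$$
We say that $\ell$ is a \textit{scale} if it is slowly varying and each $2B_x$ is a relatively compact normal ball with the following property. After dilation by $1/\ell(x)$, the metric and the normal connection are $C^2$-close to the flat ones, in normal coordinates and a radially parallel frame. The closeness is fixed, in terms of $n$ and $p$, so that $\Delta d_x^2\leq3n$ on $2B_x$, where $d_x$ is the distance to $x$.

Every positive function $\ell$ that is small enough in the Whitney $C^2$ topology is a scale, and makes a given positive continuous function slowly varying. Arbitrarily small ones exist: take $\sum\varepsilon_i\chi_i$, where $\{\chi_i\}$ is a partition of unity with compact supports. For sections $w$ of $N$ and tensor fields $S$, we write
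$$
Pw=\ell^2\Delta w-w,\qquad |w|_\ell=|w|+\ell|\n w|,\qquad
[S](x)=\Big(\frac1{\mathrm{vol}\,B_x}\int_{B_x}|S|^q\Big)^{1/q}.
$$

\begin{lemma}\label{green}
Let $\ell$ be a scale. For every section $S$ of $N$ with $[S]$ bounded, the equation $Pw=S$ has a unique bounded solution $w=GS$ in $W^{2,q}_{\rm loc}$. There is a constant $C_0=C_0(n,p,q)\geq1$ such that, if $\rho$ is bounded and slowly varying and $[S]\leq\rho$, then
\be\label{est}
|GS|_\ell+[\ell^2\n^2GS]\leq C_0\rho.
\ee
\end{lemma}

\proof
Let $D\subset M^n$ be a compact smooth domain, with $D=M^n$ if $M^n$ is closed. Since $-\Delta+\ell^{-2}$ is coercive, $Pw=S$ has a solution in $W^{2,q}(D)$ with zero boundary values. Suppose that $w\neq0$, and let $|w|/\rho$ attain its maximum at $x$. Then
\be\label{max}
|w|\leq(1+\sigma)|w(x)|\quad\text{on } B_x\cap D.
\ee
The function $\beta=1-\sigma+2\sigma d_x^2/\ell(x)^2$ equals $1+\sigma$ on $\partial B_x$, and on $B_x$ it satisfies
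$$
P\beta\leq6n\sigma(1+\sigma)^2-(1-\sigma)<0.
$$
For $\varepsilon>0$, the function $\omega=(|w|^2+\varepsilon^2)^{1/2}$ satisfies $\Delta\omega\geq\<\Delta w,w\>/\omega$, and thus $P\omega\geq-|S|-\varepsilon$. Hence $v=\omega-|w(x)|\beta$ satisfies $Pv\geq-|S|-\varepsilon$ on $B_x\cap D$, and $v\leq\varepsilon$ on the boundary of this set. Apply the Alexandrov maximum principle \cite[Th.\ 9.1]{GT} on the dilated ball and let $\varepsilon\to0$. This gives
\be\label{abp}
\sigma|w(x)|\leq C[S](x),
\ee
with $C=C(n,p,q)$. Therefore $|w|\leq C\rho/\sigma$ on $D$.

The ball $2B_y$ is covered by a bounded number of balls $B_{y'}$ with $y'\in2B_y$. So the interior $L^q$ estimate \cite[Th.\ 9.11]{GT} and the Sobolev inequality give \eqref{est} at every $y$ with $2B_y\subset D$. The principal part of $P$ is scalar, so the scalar estimate applies. Exhausting $M^n$, we obtain a solution that satisfies \eqref{est}. The case of a constant $\rho$ gives existence in general.

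Finally, if $w$ is bounded and $Pw=0$, choose $x$ with $(1+\sigma)|w(x)|\geq\sup|w|$. Then \eqref{max} holds on $B_x$, and \eqref{abp} gives $w=0$. \qed

\section{Submanifolds with prescribed mean curvature}

\noindent\emph{Proof of Theorem \ref{main}:}
In the analytic case, we first replace $f$ by a $C^2$-close analytic immersion, which satisfies the same hypotheses. Let $\xi$ be a smooth unit normal field, and set
$$
h_0(x)=h(x,f(x)),\qquad a_0=\h_f/h_0,\qquad r=(1-|a_0|)/2>0.
$$
Apply Lemma \ref{loops} to the pullback of $N$ over its open unit ball bundle, with the tautological section $a$. We get unit vectors $\gamma(x,a,\theta)=\gamma^1(x,a,\theta)\in N_x$ such that
\be\label{mean}
\int_0^1\gamma(x,a,\theta)\,d\theta=a\quad\text{for all } a\in N_x \text{ with } |a|<1.
\ee
We fix the constants $A=3C_0$ and $\kappa=1/(4C_0(1+A))$.

\medskip
\textit{Step 1: The system.} We will choose a scale $\ell$ and then a smooth convex function $\varphi$. Put $\lambda=nh_0\ell^2$ and
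$$
\Psi(x,u)=\gamma\big(x,a_0+u/\lambda,\varphi(\tau(x))\big)\quad\text{for } u\in N_x,\ |u|<2\lambda r.
$$
In the analytic case, we replace $\Psi$ by an analytic map into $N_x$ that differs from it by less than $\kappa r/10$. Consider the system
\be\label{system}
g^{ij}\n^2_{ij}u+b=n\,h(x,f_u)\,\frac{\Psi(x,u)}{|E\Psi(x,u)|}.
\ee
By Lemma \ref{graph}, if $u$ is a solution, then $F=f_u$ has the required mean curvature.

Write $u=\lambda w$, where $|w|_\ell\leq r$. After division by $nh_0$, the system becomes
\be\label{fix}
Pw=\Theta(w)+\Rm(w),
\ee
where, with $\gamma$ evaluated at $(x,a_0+w,\varphi\circ\tau)$,
\begin{align*}
\Theta(w)&=\gamma-a_0-w,\\
\Rm(w)&=\Big(\frac{h(x,f_u)}{h_0}\frac{\Psi}{|E\Psi|}-\gamma\Big)
+\Big(\ell^2\Delta w+a_0-\frac{g^{ij}\n^2_{ij}u+b}{nh_0}\Big).
\end{align*}
Notice that $|\Theta(w)|\leq2$, and that $\Rm(w)$ is affine in $\n^2w$.

\medskip
\textit{Step 2: The choice of $\ell$.} For $|w|_\ell\leq r\leq1/2$, we have
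$$
|u|+|\n u|\leq\lambda+|\n\lambda|+\lambda/\ell,\qquad
|\n^2u-\lambda\n^2w|\leq|\n^2\lambda|+2|\n\lambda|/\ell.
$$
The right-hand sides tend to zero in the Whitney topology when $\ell$ tends to zero in the Whitney $C^2$ topology. We choose $\ell$ so small that it is a scale, that $r$ is slowly varying, and that all these $f_u$ are immersions in the given neighborhood of $f$. By the values of $E$, $g^{ij}$ and $b$ at $(x,0,0)$, we can also achieve
\be\label{rem}
|\Rm(w)|\leq\kappa r\big(1+\ell^2|\n^2w|\big)\quad\text{whenever } |w|_\ell\leq r.
\ee
This choice does not depend on $\varphi$, because the estimate uses no property of $\gamma$ other than $|\gamma|=1$. Let
$$
\K=\big\{w\in W^{2,q}_{\rm loc}(N): |w|_\ell\leq r,\ [\ell^2\n^2w]\leq A\big\}.
$$
This is a nonempty compact convex subset of $C^1_{\rm loc}(N)$. For $w\in\K$, \eqref{rem} gives $[\Rm(w)]\leq2\kappa r(1+A)=r/(2C_0)$. Hence Lemma \ref{green} yields
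\be\label{GR}
|G\Rm(w)|_\ell+[\ell^2\n^2G\Rm(w)]\leq r/2,\qquad[\ell^2\n^2G\Theta(w)]\leq2C_0.
\ee

\medskip
\textit{Step 3: The choice of $\varphi$.} We claim that $\varphi$ can be chosen so that
\be\label{GT}
|G\Theta(w)|_\ell\leq r/2\quad\text{for all } w\in\K.
\ee
Take a locally finite cover of $M^n$ by relatively compact smooth domains $U_i$, a subordinate partition of unity $\chi_i$, and functions $\psi_i\in C_0^\infty(U_i)$ equal to one on the support of $\chi_i$. Let $v_i$ solve $Pv_i=\chi_i\Theta(w)$ on $U_i$ with zero boundary values. The solution operator is compact from $L^q(U_i)$ to $C^1(\overline U_i)$.

By \eqref{mean}, the maps
$$
(x,\theta)\mapsto\gamma(x,a_0+w(x),\theta)-a_0-w(x),\qquad w\in\K,
$$
have zero mean in $\theta$. By the Arzel\`a--Ascoli theorem, they form a relatively compact family on $\overline U_i\times\R/\Z$. So Lemma \ref{weak} shows the following. For any $\varepsilon_i>0$, there is $k_i$ such that $\|v_i\|_{C^1}\leq\varepsilon_i$ for all $w\in\K$, whenever $\varphi$ is convex and $\varphi'\geq k_i$ on $\tau(\overline U_i)$. Since $\tau$ is proper and the cover is locally finite, a single convex function $\varphi$ satisfies all these conditions.

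The section $v=\sum\psi_iv_i$ satisfies
$$
Pv-\Theta(w)=\ell^2\sum_i\big(2\n_{\mathrm{grad}\,\psi_i}v_i+(\Delta\psi_i)v_i\big).
$$
Hence we can choose the $\varepsilon_i$, independently of $w$ and $\varphi$, so that $|v|_\ell\leq r/4$ and $[Pv-\Theta(w)]\leq r/(4C_0)$. By uniqueness in Lemma \ref{green}, we have $G\Theta(w)=v-G(Pv-\Theta(w))$. Now \eqref{GT} follows from \eqref{est}.

\medskip
\textit{Step 4: The solution.} By \eqref{GR} and \eqref{GT}, the map
$$
T(w)=G\big(\Theta(w)+\Rm(w)\big)
$$
sends $\K$ into itself. To see that it is continuous, let $w_j\to w$ in $\K$. Then $\n^2w_j\to\n^2w$ weakly in $L^q_{\rm loc}$. Since $\Rm$ is affine in $\n^2w$, with coefficients that converge locally uniformly, $\Theta(w_j)+\Rm(w_j)$ converges weakly to $\Theta(w)+\Rm(w)$. Every limit point of $T(w_j)$ in $\K$ is thus a bounded solution of the equation that defines $T(w)$, and so it equals $T(w)$.

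By the Schauder--Tychonoff theorem, $T$ has a fixed point $w$. Then $u=\lambda w$ is a $W^{2,q}_{\rm loc}$ solution of \eqref{system}, and it is of class $C^{1,\alpha}$ for $\alpha=1-n/q$. Each component of $u$ satisfies a linear elliptic equation whose coefficients and right-hand side are of class $C^\alpha$. By the Schauder theory \cite[Th.\ 9.19]{GT} and induction, $u$ is smooth. In the analytic case, \eqref{system} is an analytic elliptic system, and $u$ is analytic by Morrey's theorem \cite{Mo}. \qed

\noindent\emph{Proof of Theorem \ref{closure}:}
Suppose that $f_j\to f$ in $C^1$ and $H_{f_j}\equiv c$. For large $j$, the normal bundles of $f_j$ and $f$ are isomorphic, so $f$ is admissible. For a vector field $X$ on $\tilde M$ and a function $\phi$ on $M^n$, the divergence theorem gives
$$
\int_M\big(\phi\,\mathrm{div}_{f_j}X+\<f_{j*}\mathrm{grad}\,\phi,X\>\big)=-n\int_M\phi\<\h_{f_j},X\>,
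$$
where $\mathrm{div}_{f_j}$ is the tangential divergence and the metric is induced by $f_j$. The left-hand side passes to the limit. Hence $|\int\phi\<\h_f,X\>|\leq c\int|\phi||X|$, and concentrating $\phi$ at a point shows that $H_f\leq c$.

Conversely, let $f$ be admissible with $H_f\leq c$. If $H_f\equiv c$, there is nothing to prove. Otherwise, the open set $U=\{H_f<c\}$ is nonempty. For a normal field $u$, we have
$$
\frac{d}{dt}\Big|_{t=0}H^2_{f_{tu}}=\frac2n\<Ju,\h_f\>,
$$
where the Jacobi operator $J$ is the sum of $\Delta$ and a symmetric endomorphism of $N$. By Aronszajn's unique continuation theorem \cite{Ar}, no nonzero element of the finite dimensional space $\ker J$ vanishes on $U$. So there is a smooth section $v$, supported in $U$, such that $v-\h_f$ is $L^2$-orthogonal to $\ker J$.

Solve $Ju=v-\h_f$. On the compact set $M^n\smallsetminus U$, the above derivative equals $-2c^2/n$. Therefore $H_{f_{tu}}<c$ on all of $M^n$ for small $t>0$, and Theorem \ref{main} applies to $f_{tu}$. \qed

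\section{Families of submanifolds}

In this section, $M^n$ is closed, the ambient space is $\R^{n+p}$ with $p\geq2$, and $h\equiv1$. We first show that the above construction can be carried out continuously in parameters.

Let $(f_z,\xi_z)$ be a smooth family of immersions with unit normal fields, parametrized by a manifold $Z$, such that $H_{f_z}<1$. We apply Lemma \ref{loops} once, over the set of all triples $(z,x,a)$. For each $z$, we run the proof of Theorem \ref{main} with
$$
a_0=\h_{f_z},\qquad r=\tfrac12\big(1-\max H_{f_z}\big),\qquad\ell\ \text{constant},\qquad\varphi(t)=kt,
$$
and without the analytic approximation of $\Psi$.

\begin{proposition}\label{param}
There are continuous functions $\ell(z)$ and $k(z)$, the former as small as we wish, such that \eqref{fix} has exactly one solution $w_z\in\K$ for each $z\in Z$. The section $u_z=n\ell^2w_z$ depends continuously on $z$ in the $C^\infty$ topology.
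\end{proposition}

\proof
Let $z$ range over a compact set. We show that existence and uniqueness hold for all small $\ell$ and all $k\geq k_0$, where $k_0$ is uniform for $\ell$ in a compact interval. The functions $\ell(z)$ and $k(z)$ are then obtained by partitions of unity.

We use the following observation. Suppose that $(z_j,\ell_j)$ converges in this range, and that normal fields $S_j$ along $f_{z_j}$ tend weakly to zero in $L^q$. Then $GS_j\to0$ in $C^1$. Indeed, this sequence is bounded in $W^{2,q}$, and each of its limit points solves $Pw=0$. Together with Lemma \ref{weak}, this gives \eqref{GT} uniformly, and hence existence.

Let $w,w'\in\K$ be solutions, and suppose that $d=w-w'\neq0$. Set
$$
\|d\|=\sup|d|_\ell,\qquad\|d\|'=\sup[\ell^2\n^2d].
$$
Below, $C$ denotes constants that do not depend on $\ell$ or $k$. Since $\lambda$ is constant, we have
$$
\Rm(w)=S_0(x,u,\n u,\gamma)+S_1(x,u,\n u)\,\ell^2\n^2w,
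$$
where $S_0$ and $S_1$ are smooth and vanish for $u=0$, $\n u=0$. Moreover, $u=n\ell^2w$, and $\partial_a\gamma$ is bounded on the relevant compact set. It follows that
$$
[\Rm(w)-\Rm(w')]\leq C\ell\big(\|d\|+\|d\|'\big).
$$
We also have $\Theta(w)-\Theta(w')=B(x,k\tau(x))d$, where
$$
B(x,\theta)=\int_0^1\big(\partial_a\gamma(x,a_0+w'+sd,\theta)-I\big)\,ds.
$$
Lemma \ref{green} gives $\|d\|'\leq C\|d\|+C\ell\|d\|'$. For small $\ell$, we get $\|d\|'\leq C\|d\|$, and then
$$
\|d\|\leq\|G(Bd)\|+C\ell\|d\|\leq\|G(Bd)\|+\tfrac13\|d\|.
$$
Differentiating \eqref{mean}, we see that $B$ has zero mean in $\theta$. The maps $Bd/\|d\|$ form a relatively compact family, since $w$, $w'$ and $d/\|d\|$ are bounded in $C^1$. By Lemma \ref{weak} and the above observation, $\|G(Bd)\|\leq\|d\|/3$ for large $k$. This is a contradiction, and uniqueness follows.

If $z_j\to z$, then $w_{z_j}$ is bounded in $W^{2,q}$, and hence in every $C^m$ by the Schauder estimates. Each limit point is a solution in the set $\K$ that corresponds to $z$, so it equals $w_z$. \qed

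\noindent\emph{Proof of Theorem \ref{homotopy}:}
Let $(f_z,\xi_z)$ be a continuous map of a closed disc $D$ into $\mathcal F$ that takes $\partial D$ into $\mathcal C$. It suffices to deform it into $\mathcal C$ relative to $\partial D$. We may assume that it is radially constant near $\partial D$. Let $Z$ be the interior of $D$.

\medskip
\textit{Step 1: Smoothing.} Let $S_\varepsilon$ be the operator on $M^n$ obtained by mollifying in finitely many charts and patching with a partition of unity. Then $S_\varepsilon f_z\to f_z$ in $W^{2,q}$, uniformly in $z$.

In a chart, $\h_f=Q^{ij}(df)\,\partial_i\partial_jf$ with $Q^{ij}$ smooth. On a ball of radius $\varepsilon$, the values of $Q^{ij}(df_z)$ and $Q^{ij}(dS_\varepsilon f_z)$ differ from each other by $O(\varepsilon^{1-n/q})$, whereas the average of $|\partial^2f_z|$ is $O(\varepsilon^{-n/q})$. The terms with derivatives of the partition of unity add up to $o(1)$. Since $q>2n$, it follows that
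$$
\h_{S_\varepsilon f_z}-S_\varepsilon\h_{f_z}\to0\quad\text{uniformly}.
$$
Near $\partial D$, the field $\h_{f_z}=\xi_z$ is jointly continuous in $(z,x)$. There, $\h_{S_\varepsilon f_z}$ thus converges uniformly to $\xi_z$.

Replace $f_z$ by $S_{\varepsilon(z)}f_z$, where $\varepsilon$ is continuous, small, and vanishes exactly on $\partial D$. Then approximate this family over $Z$ by one that is smooth in $(z,x)$, with a $C^2$ error that tends to zero at $\partial D$. Project $\xi_z$ to the new normal spaces, smooth it and normalize it. All these changes are realized by homotopies relative to $\partial D$, given by linear interpolation and projection. The family is now smooth over $Z$, and
\be\label{bdry}
\h_{f_z}\to\xi_{z_0}\quad\text{uniformly as } z\to z_0\in\partial D.
\ee

\medskip
\textit{Step 2: Dilation.} By \eqref{bdry}, there is a positive continuous function $\Lambda$ on $D$ that equals one on $\partial D$, and is smooth and larger than $\max H_{f_z}$ on $Z$. The homotopy $\Lambda(z)^sf_z$, $0\leq s\leq1$, preserves \eqref{bdry}. So we may also assume that $H_{f_z}<1$ for $z\in Z$.

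\medskip
\textit{Step 3: Correction.} Let $u_z$ be given by Proposition \ref{param} for $z\in Z$, and put $u_z=0$ on $\partial D$. For $z\in Z$ and $s\in[0,1]$, consider the pair
\be\label{path}
\Big(f_z+su_z,\ \frac{E\gamma^s}{|E\gamma^s|}\Big).
\ee
Here $E$ is evaluated at $(x,su_z,s\n u_z)$, and $\gamma^s$ at $(z,x,a_0+w_z,k(z)\tau(x))$. For $s=0$, this pair is $(f_z,\xi_z)$. For $s=1$, it lies in $\mathcal C$ by \eqref{mc} and \eqref{system}.

It remains to check continuity at $\partial D$. As $z$ tends to $\partial D$, \eqref{bdry} shows that $r\to0$ and $\sup|a_0+w_z-\xi_z|\to0$. The last inequality of Lemma \ref{loops} then gives $\sup|\gamma^s-\xi_z|\to0$, and hence $\sup|\Theta(w_z)|\to0$. By \eqref{est} and \eqref{GR},
$$
[\n^2u_z]=n[\ell^2\n^2w_z]\leq nC_0\sup|\Theta(w_z)|+nr/2\to0.
$$
Thus $\n^2u_z\to0$ in $L^q(M)$. The second derivatives of $u_z$ as a map into $\R^{n+p}$, in fixed charts, differ from $\n^2u_z$ by terms that are linear in $u_z$ and $\n u_z$. These terms, as well as $\|u_z\|_{C^1}$, tend to zero if $\ell(z)$ is chosen small enough. Therefore $u_z\to0$ in $W^{2,q}$, and \eqref{path} extends to a homotopy relative to $\partial D$.

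Apart from the dilation, all changes were arbitrarily $C^1$-small. Hence the proof also applies to embeddings. \qed

\section{Submanifolds with constant mean curvature}

In this section, we prove the remaining applications.
\medskip

\noindent\emph{Proof of Theorem \ref{real}:}
The condition is necessary, since an ambient isotopy preserves the isomorphism class of the normal bundle. For the converse, we first make the second fundamental form uniformly small. Let $f$ be the inclusion, and consider
$$
\Phi(y)=\frac{y}{\beta(t)},\qquad t=|y|,
$$
where $\beta$ is positive, smooth, nonincreasing and constant near zero. This is a diffeomorphism of $\R^{n+p}$, and it is isotopic to the identity by linear interpolation. We have $|\Phi_*v|\geq|v|/\beta$, and
$$
\|d\Phi\|\leq\frac{\beta+t|\beta'|}{\beta^2},\qquad
\|d^2\Phi\|\leq\frac{3|\beta'|+t|\beta''|+2t\beta'^2/\beta}{\beta^2}.
$$
Applying $\Phi$ to the geodesics of $M^n$, we find that the normal curvatures of $\Phi\circ f$ are bounded by
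$$
\big(\beta+t|\beta'|\big)\|\alpha^f\|+3|\beta'|+t|\beta''|+2t\beta'^2/\beta.
$$
Take $\beta=\eta^2$, so that $\beta'^2/\beta=4\eta'^2$. Let $\eta=\sum_{j\geq1}\varepsilon_j\eta_j$, where $\eta_j$ is smooth and nonincreasing, equals one on $[0,j]$, and vanishes on $[j+1,\infty)$. By properness, $\|\alpha^f\|$ is bounded on each set $\{|f|\leq t\}$. So the above bound is less than $c$ everywhere if the $\varepsilon_j>0$ are small enough.

Thus $H_{\Phi\circ f}<c$. Give $M^n$ a compatible analytic structure. Theorem \ref{main} provides an analytic immersion $F$ with $H_F\equiv c$ that is arbitrarily $C^1$-close to $\Phi\circ f$. The proper embeddings form an open set in the Whitney $C^1$ topology. Hence the segment from $\Phi\circ f$ to $F$ is a proper isotopy with bounded velocity, and it extends to an ambient isotopy \cite[Chs.\ 2 and 8]{Hi}. \qed

\noindent\emph{Proof of Corollary \ref{knots}:}
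The normal bundle of a properly embedded orientable submanifold of Euclidean space has zero Euler class \cite[\S11]{MS}. In codimension two it is therefore trivial, and (i) follows from Theorem \ref{real}. Part (ii) follows from Whitney's embedding theorem, since a bundle of rank $n+1$ over $M^n$ has a nowhere vanishing section.

In (iii), orientable surfaces are covered by (i). For a nonorientable surface in $\R^4$, a nowhere vanishing normal field exists if and only if the normal Euler number is zero. By the theorem of Whitney and Massey \cite{Ma}, the normal Euler numbers of the embeddings of a surface of this kind with Euler characteristic $\chi$ are exactly $2\chi-4,2\chi,\dots,4-2\chi$. Zero occurs if and only if $\chi$ is even. \qed

\noindent\emph{Proof of Corollary \ref{open}:}
The condition of being an immersion with $H<c$ is an open relation on $2$-jets that is invariant under the diffeomorphisms of $M^n$. By Gromov's theorem \cite[\S2.2.2]{Gr}, on a connected noncompact manifold every formal solution of such a relation is homotopic, through formal solutions, to a genuine one. The $1$-jet of the given immersion, completed by vanishing covariant second derivatives, is a formal solution. We obtain an immersion with $H<c$, which is regularly homotopic to the given one by the Smale--Hirsch theorem. It is therefore admissible, and Theorem \ref{main} applies. \qed

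\noindent\emph{Proof of Corollary \ref{isotopy}:}
Given an isotopy, transport the mean curvature vector field of the first embedding along it as a unit normal field. The normal bundle is trivial, so the homotopy classes of unit normal fields correspond to the elements of $H^1(M;\Z)=0$. Hence the two embeddings lie in the same path component of the space $\mathcal F$ for embeddings, and Theorem \ref{homotopy} applies. The converse is clear. \qed

We conclude by comparing these results with those for submanifolds with nullity.

\begin{example}{\em
(i) Let $L^2$ be any properly embedded orientable surface in $\R^4$, possibly knotted or of infinite genus. By Corollary \ref{knots}, it is ambient isotopic to the image of an analytic embedding $g$ with $H_g\equiv nc/2$. Then $g\times\mathrm{id}_{\R^{n-2}}$ is a complete submanifold of $\R^{n+2}$ with $H\equiv c$ and $\nu\geq n-2$. So all these isotopy types occur as cross sections of the cylinders in \cite[Th.\ 3]{KV}.

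(ii) Let $f$ be an admissible minimal immersion into a sphere, with $n\geq4$ and $\nu\geq n-2$; see \cite{DF} for such submanifolds. By Theorem \ref{main}, $f$ is a $C^1$-limit of immersions with $H\equiv c$, for every $c>0$. By \cite[Th.\ 3]{KV}, none of these satisfies $\nu\geq n-2$ on any open subset. Thus, the bound on the nullity cannot be retained in Theorem \ref{main}.}
\end{example}

\end{document}
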